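\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{A uniform damping bound for the quasinormal modes of massive scalar fields in five-dimensional Myers-Perry black holes with two arbitrary rotation parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how slowly a massive scalar field can ring down outside a five-dimensional Myers-Perry black hole with two arbitrary rotation parameters. We prove that every quasinormal mode obeys $-\IM\omega>c\sqrt v\,\min(\kappa,v/\sqrt M)$, where $\kappa$ is the surface gravity, $M$ is the mass parameter and $v=\RE\sqrt{\omega^2-\mu^2}/\RE\omega$ is the velocity of the outgoing wave. The constant $c>0$ is independent of the black hole, of the scalar mass $\mu$ and of all mode numbers. In particular, the massless spectrum has a gap of at least a fixed multiple of the Hawking temperature, all the way to extremality. Two analytical methods are combined, a Laplace transform and estimates on complex contours. We also construct modes which show that the bound is optimal, up to the value of $c$, for every $\kappa$ and $v$.
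\end{abstract}
\maketitle

\section{Introduction}

A perturbed black hole relaxes through its quasinormal modes (QNMs), which are ingoing at the event horizon and outgoing at infinity \cite{BCS,KZ}. The first question about these modes is whether they all decay. The second is how slowly they can decay, since infinitely many damped modes may still come arbitrarily close to the real axis.

In four dimensions, the Kerr black hole has no growing or real-frequency massless modes \cite{Whiting,SR}, while massive scalars are superradiantly unstable \cite{Detweiler,Dolan}. For a fixed Kerr black hole, regions free of massless QNMs at high and low frequency were obtained in \cite{Stucker}.

For five-dimensional ($5D$) Myers-Perry black holes (MPBHs) \cite{MP}, the evidence on massive fields has been mainly numerical. Singly rotating MPBHs were examined in \cite{Ida,CY,Li}. Huang and Huang \cite{HH} computed fundamental massive scalar QNMs for two arbitrary rotation parameters. All the modes they found decay, and the damping becomes weaker when the rotation or the scalar mass is increased.

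Analytical results are available for the massless field. Cveti\v c, Pope, Whiting and Zhang \cite{CPWZ} excluded growing modes with an integral transformation. Giorgi and Grassi \cite{GG} proved that the transformed problem is isospectral to the original one and also excluded real frequencies. Peters \cite{Peters} proved normally hyperbolic trapping and, assuming real mode stability, Price's law. These theorems do not give a lower bound on the damping that is uniform in the parameters.

In this work we prove such a bound for a scalar field of any mass $\mu\ge0$. Every QNM of every subextremal $5D$ MPBH satisfies
\begin{equation}\label{main}
-\IM\omega>c\,\sqrt v\,\min\Big(\kappa,\frac{v}{\sqrt M}\Big),\qquad v=\frac{\RE\sqrt{\omega^2-\mu^2}}{\RE\omega},
\end{equation}
with one numerical constant $c>0$. The bound covers all multipoles and overtones. It limits both trends seen in \cite{HH}, the first through $\kappa$ and the second through $v$. We also prove that its dependence on $\kappa$ and $v$ cannot be improved.

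The transformation we use is that of \cite{CPWZ,GG}, and we rederive it with the mass included. The deformation of the contour is a form of complex scaling \cite{AC,Dyatlov}. The use of different multipliers in different frequency ranges follows the strategy of \cite{DRS}, and the modes that show optimality are of the barrier-top type \cite{SW,Cardoso}. The new part is the set of estimates that hold uniformly up to extremality and up to the mass threshold.

Section II contains the equations of motion (EOMs) and the boundary conditions. In Sec.~III we treat the angular and radial EOMs and then prove the results. Section IV is a summary.

\section{Myers-Perry black holes and equations of motion}

The metric is \cite{MP}
\begin{align}
\dd s^2={}&-\dd t^2+\frac{M}{\rho^2}\big(\dd t-a\sin^2\theta\,\dd\phi-b\cos^2\theta\,\dd\psi\big)^2+\rho^2\Big(\frac{r^2\dd r^2}{\Delta}+\dd\theta^2\Big)\nonumber\\
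&+(r^2+a^2)\sin^2\theta\,\dd\phi^2+(r^2+b^2)\cos^2\theta\,\dd\psi^2,
\end{align}
with $\rho^2=r^2+a^2\cos^2\theta+b^2\sin^2\theta$ and $\Delta=(r^2+a^2)(r^2+b^2)-Mr^2$. We set $M=1$, label the planes so that $a\ge b\ge0$, and write
\begin{equation}
\alpha=a+b,\qquad \beta=a-b,\qquad p=\sqrt{1-\alpha^2},\qquad q=\sqrt{1-\beta^2},\qquad d=pq .
\end{equation}
The MPBH is subextremal when $\alpha<1$, and then $0<p\le q\le1$. The horizons are at $r_\pm=(q\pm p)/2$, and the surface gravity is
\begin{equation}
\kappa=\frac{2pq}{p+q},\qquad p\le\kappa\le\min(2p,1).
\end{equation}

The equation $\Box\Psi=\mu^2\Psi$ separates for $\Psi=e^{-i\omega t+im_1\phi+im_2\psi}R(r)S(\theta)$, with $m_1,m_2\in\mathbb Z$ of either sign \cite{FS,HH}. Put $k^2=\omega^2-\mu^2$. The angular EOM is
\begin{equation}\label{ang}
\frac{(\sin\theta\cos\theta\,S')'}{\sin\theta\cos\theta}+\Big[\alpha\beta k^2\cos^2\theta-\frac{m_1^2}{\sin^2\theta}-\frac{m_2^2}{\cos^2\theta}+\lambda\Big]S=0,
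\end{equation}
and $S$ must be regular on $S^3$. With $z=r^2-r_+^2$ we have $\Delta=z(z+d)$. Collecting terms in the radial EOM of \cite{HH} gives
\begin{equation}\label{rad}
4\frac{\dd}{\dd z}\Big(\Delta\frac{\dd R}{\dd z}\Big)+\Big[k^2\Big(z+\frac d2\Big)+E+1+\frac{u_1u_2z+h^2}{\Delta}\Big]R=0,
\end{equation}
where $m_\pm=m_1\pm m_2$ and
\begin{equation}\label{defE}
u_1=\omega-\alpha m_+,\qquad u_2=\omega-\beta m_-,\qquad h=\frac{qu_1+pu_2}{2},\qquad E=\omega^2+\frac{1-\alpha\beta}{2}k^2-\lambda-1 .
\end{equation}
The boundary conditions are
\begin{equation}\label{bc}
R=z^{-ih/2d}\times(\text{holomorphic at }z=0),\qquad R\sim z^{-3/4}e^{ik\sqrt z}\quad(z\to\infty).
\end{equation}
As usual, the second condition is imposed after continuation to a ray with $|\arg z|<\pi$ and $0<\arg(k\sqrt z)<\pi$, on which it selects the decaying solution.

Complex conjugation lets us take $\RE\omega\ge0$. By a \emph{QNM} we mean a nonzero solution with $\RE\omega>0$ and $\RE k>0$. This includes the modes with $\RE\omega>\mu$ considered in \cite{HH}. We write
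\begin{equation}
\omega=\omega_R-i\gamma,\qquad k=k_R-i\gamma_k=|k|e^{-i\delta},\qquad v=k_R/\omega_R .
\end{equation}
The relation $k^2=\omega^2-\mu^2$ is equivalent to
\begin{equation}\label{vel}
\gamma=v\gamma_k,\qquad \mu^2=(1-v^2)(\omega_R^2+\gamma_k^2).
\end{equation}
Thus $0<v\le1$, with $v=1$ for a massless field, and $v\ge(1-\mu^2/\omega_R^2)^{1/2}$ when $\omega_R>\mu$. If $\gamma\ge0$, then $0\le\delta<\pi/2$.

We also need the abbreviations
\begin{equation}
s_1=\frac{u_1}{p},\quad s_2=\frac{u_2}{q},\quad \sigma_j=\RE s_j,\quad w_j=\RE u_j,\quad A=\frac{k\sqrt{pq}}{2},\quad E_-=\max(-\RE E,0),
\end{equation}
and
\begin{align}\label{defB}
\cB&=\min_{X,\tilde X>0,\ X\tilde X=|A|^2}\big(X^2+2|\sigma_1|X+\tilde X^2+2|\sigma_2|\tilde X\big)\nonumber\\
&=\min_{T>0}\Big[\frac{|k|^2}{4}\Big(p^2T^2+\frac{q^2}{T^2}\Big)+|k|\Big(|w_1|T+\frac{|w_2|}{T}\Big)\Big].
\end{align}
The notation $f_1\lesssim f_2$ means $f_1\le Cf_2$ with a numerical constant $C$ that does not depend on any parameter.

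\section{Analytical calculation of the damping bound}

We first extract inequalities for $E$ from the angular EOM. We then transform the radial EOM and find four situations in which it has no mode. Finally, we show that a mode violating Eq.~\eqref{main} would be in one of them.

\subsection{Angular Equation of Motion}

Let $\langle\cdot\rangle$ denote the expectation value in the normalized function $Se^{im_1\phi+im_2\psi}$ on $S^3$. Equation \eqref{ang} gives $\lambda=\langle-\nabla^2\rangle-\alpha\beta k^2\langle\cos^2\theta\rangle$, also for complex $k$. Hence
\begin{equation}\label{Eav}
E=\omega^2+nk^2-\Lambda,\qquad n=\frac{1+\alpha\beta\langle\cos2\theta\rangle}{2}\in[0,1],\qquad \Lambda=1+\langle-\nabla^2\rangle .
\end{equation}
The number $\Lambda$ is real. With $\ell_0=|m_1|+|m_2|=\max|m_\pm|$, it obeys
\begin{equation}\label{Lam}
\Lambda\ge(\ell_0+1)^2,\qquad \Lambda\ge1+m_1^2\langle\sin^{-2}\theta\rangle .
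\end{equation}
Since $\IM\omega^2=\IM k^2$, for $\gamma\ge0$ we have
\begin{equation}\label{ImE}
|\IM E|\le4\omega_R\gamma\le2|k|^2 .
\end{equation}

\begin{lemma}\label{Lang}
Let $\omega_R,k_R>0$ and $\gamma\ge0$.

(a) If $w_1,w_2\le0$, then $\RE E+2|A|^2\le-1+\gamma_k^2/2-(1-v^2)p^2\omega_R^2$.

(b) In all cases, either $\cB\gtrsim p^2v\,\omega_R^2$ or $\RE E\le-1-p^2\omega_R^2/2$.
\end{lemma}

\pf Put $U=\max(w_1,w_2,0)$ and $\tilde\omega=\max(\omega_R-U,0)$. We claim that
\begin{equation}\label{E0}
(1+n)\omega_R^2-\Lambda\le-1+4\omega_RU-\tfrac12pq\,\tilde\omega^2 .
\end{equation}
This is clear if $\tilde\omega=0$. Otherwise $\alpha m_+\ge\tilde\omega$ and $\beta m_-\ge\tilde\omega$. Then $\Pi=\alpha\beta\in(0,1)$ and $m_1=(m_++m_-)/2\ge\tilde\omega/\sqrt\Pi$, so that
\[
\frac{m_1^2}{\sin^2\theta}-\tilde\omega^2\Big(\frac{3+\Pi}{2}-\Pi\sin^2\theta\Big)\ge\tilde\omega^2\Big(\frac1\Pi+\frac\Pi2-\frac32\Big)\ge\tilde\omega^2\,\frac{1-\Pi}{2}\ge\tilde\omega^2\,\frac{pq}{2}.
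\]
The last step uses $(1-\Pi)^2-p^2q^2=(\alpha-\beta)^2$. The bracket on the left averages to $1+n$, and $(1+n)(\omega_R^2-\tilde\omega^2)\le4\omega_RU$. This proves Eq.~\eqref{E0}. From $\RE\omega^2\le\omega_R^2$ and $\RE k^2\le v^2\omega_R^2$ we now get
\begin{equation}\label{ReE}
\RE E\le(1-v^2)(\omega_R^2-\Lambda)+v^2\big(-1+4\omega_RU-\tfrac12pq\,\tilde\omega^2\big).
\end{equation}

In case (a), $U=0$ and $\Lambda\ge1+\omega_R^2/\alpha^2\ge1+(1+p^2)\omega_R^2$. Adding $2|A|^2=pq(v^2\omega_R^2+\gamma_k^2)/2$ to Eq.~\eqref{ReE} gives the claim.

For (b), Eq.~\eqref{defB} gives $\cB\ge pq|k|^2/2$, $\cB\ge2|k|\sqrt{|w_1w_2|}$ and $\cB\gtrsim(p|k|^2|w_j|)^{2/3}$. Since $|k|\ge v\omega_R$, the first alternative holds if $v\ge1/2$, if $\min w_j\ge p^2\omega_R/100$, or if $v^2U\ge p^2\omega_R/100$. Suppose that all three conditions fail. Then $\ell_0\ge\omega_R(1-p^2/100)/\alpha$, so $\Lambda\ge1+(1+0.96p^2)\omega_R^2$. Equation \eqref{ReE} gives $\RE E\le-1-(0.72-0.04)p^2\omega_R^2$.\epf

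\subsection{Radial Equation of Motion}

\subsubsection{Laplace Transform Method}

We will map Eq.~\eqref{rad} to the dual equation
\begin{equation}\label{dual}
4\frac{\dd^2\Phi}{\dd y^2}+Q\Phi=0,\qquad Q=x^2+2s_1x+\tilde x^2+2s_2\tilde x+E,\qquad x=\frac{kp}{2}e^{y},\quad \tilde x=\frac{kq}{2}e^{-y}.
\end{equation}
Its solutions are entire in $y$. Note that $x\tilde x=A^2$, $\arg x=\IM y-\delta$ and $\arg\tilde x=-\IM y-\delta$.

The point $x=\infty$ is an irregular singular point of rank one. In the sector $0<\arg x<\pi$ there is a recessive solution, which behaves as a power of $x$ times $e^{ix/2}$. Every independent solution grows exponentially along each ray of the sector \cite{Olver}. The same holds for $\tilde x$. We call $\Phi\not\equiv0$ \emph{outgoing} if it is recessive at both ends.

\begin{lemma}\label{Ldual}
Let $k\ne0$, $-\pi/2\le\delta<\pi/2$ and $\gamma<\kappa$. If Eqs.~\eqref{rad} and \eqref{bc} have a nonzero solution, then Eq.~\eqref{dual} has an outgoing solution. The converse holds if $0\le\delta<\pi/4$.
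\end{lemma}

\pf Let $R\ne0$ satisfy the horizon condition. Write $R=\Theta\mathcal Y$ with $\Theta'/\Theta=i(h+s_2z)/2\Delta$. Because $u_1u_2z+h^2-(h+s_2z)^2=-s_2^2\Delta$, we obtain
\begin{equation}\label{Yeq}
4(\Delta\mathcal Y')'+4i(h+s_2z)\mathcal Y'+\big[k^2(z+d/2)+E+(1+is_2)^2\big]\mathcal Y=0 .
\end{equation}
Near $z=0$, $\mathcal Y$ is $z^{-ih/d}$ times a holomorphic function, and $\RE(-ih/d)=-\gamma/\kappa>-1$. At infinity $\mathcal Y$ grows at most as $e^{C|z|^{1/2}}$. The integrals
\[
F(\xi)=\int_0^{\infty e^{i\varphi}}e^{-\xi z}\mathcal Y(z)\,\dd z,\qquad |\varphi|<\pi,\quad|\arg\xi+\varphi|<\pi/2,
\]
therefore define one analytic function $F\not\equiv0$ on $|\arg\xi|<3\pi/2$.

We multiply Eq.~\eqref{Yeq} by $e^{-\xi z}$ and integrate by parts. The boundary term at $z=0$ is $4[\Delta\mathcal Y'+ih\mathcal Y+O(z)\mathcal Y]=O(|z|^{1-\gamma/\kappa})$, so it vanishes. With $\mathcal D=\xi\partial_\xi$ the result is
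\[
4\mathcal D^2F+4\Big[1-is_2-d\xi-\frac{k^2}{4\xi}\Big]\mathcal DF+\Big[4(ih-d)\xi+\frac{dk^2}{2}+E+(1-is_2)^2\Big]F=0 .
\]
Set $x=id\xi$ and $\tilde x=-ik^2/4\xi$, so that $\mathcal D=\partial_y$, and put
\[
\Phi=\xi^{(1-is_2)/2}\,e^{i(x+\tilde x)/2}F .
\]
This removes the first derivative. Using $2h=d(s_1+s_2)$, we arrive at Eq.~\eqref{dual}. Since $F$ is bounded as $\xi\to+\infty$, $\Phi$ is recessive at $x=\infty$.

Suppose that $R$ also satisfies the condition at infinity, and choose $\max(2\delta,0)<\varphi<\pi$. Then $\mathcal Y$ is integrable on this ray, so $F$ is bounded for $|\arg\xi+\varphi|<\pi/2$. As $\arg\tilde x=-2\delta-\pi/2-\arg\xi$, this is the sector $\varphi-2\delta-\pi<\arg\tilde x<\varphi-2\delta$. It overlaps $0<\arg\tilde x<\pi$, so $\Phi$ is outgoing.

Conversely, suppose that $R$ does not satisfy the condition at infinity and that $0\le\delta<\pi/4$. Take $\varphi=\pi/2+2\delta$ and $\arg\xi=-\varphi-\pi/4$, which gives $\arg\tilde x=\pi/4$. For large $|z|$ the integrand is a nonzero multiple of a power of $z$ times $\exp[e^{-i\pi/4}(|k||z|^{1/2}-|\xi||z|)]$. The real function in the exponent has a nondegenerate maximum equal to $|\tilde x|$. Laplace's method gives $\ln|F|=|\tilde x|/\sqrt2+O(\ln|\tilde x|)$ as $\xi\to0$, and hence $\Phi$ grows. Any outgoing solution would be proportional to $\Phi$, so none exists.\epf

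Before turning to damped modes, we exclude growing ones by adding the mass to the argument of \cite{CPWZ,GG}.

\begin{proposition}\label{Pup}
Equations \eqref{ang}, \eqref{rad} and \eqref{bc} have no nonzero solution with $\IM\omega\ge0$ and $\IM k>0$.
\end{proposition}

\pf We may take $\omega_R,k_R\ge0$. An outgoing $\Phi$ then decays along the real $y$ axis, so $4\int|\Phi'|^2=\int Q|\Phi|^2$. By Eq.~\eqref{Eav},
\[
Q=(\omega+k\cosh y)^2-k^2W-k(\alpha m_+e^y+\beta m_-e^{-y})-\Lambda,
\]
where $W=\frac14(\alpha^2e^{2y}+\beta^2e^{-2y}-2\alpha\beta\langle\cos2\theta\rangle)\le\cosh^2y$. If $|k|^2+\Lambda>\mu^2$, then
\[
\IM\frac Qk=\IM k\Big[1+\cosh^2y-W+\frac{\Lambda-\mu^2}{|k|^2}\Big]+2\IM\omega\cosh y>0,
\]
which is incompatible with $\IM(1/k)<0$. Otherwise $\omega_R^2\ge\mu^2-|k|^2\ge\Lambda>\ell_0^2$. Then $\IM Q\ge2\IM k\,(\omega_R-\ell_0)\cosh y>0$, which is also impossible.\epf

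The same proof excludes $\IM\omega>0$ on extremal MPBHs, where $\alpha=1$ and $b>0$. In that case $x=0$ and $2s_1x$ is replaced by $ku_1e^y$. The function $\mathcal Y$ behaves as a power of $z$ times $e^{ih/z}$ with $\IM h>0$. Hence $F$ and $F'$ decay faster than any power of $\xi$, and no boundary term arises.

\subsubsection{Complex Contour Method}

From now on $0\le\delta<\pi/2$. Let $\zeta$ be $y$ minus a complex constant. Consider a contour $\zeta=\tau+i\vartheta(\tau)$, $\tau\in\mathbb R$, which ends inside the two sectors of decay. Primes now denote $\dd/\dd\tau$, and we put $g=\vartheta'$ and $J=1+ig$. For an outgoing solution and a piecewise smooth contour, integration by parts gives
\begin{equation}\label{id1}
\int\frac4J|\Phi'|^2\,\dd\tau=\int JQ\,|\Phi|^2\,\dd\tau .
\end{equation}

A second identity removes $\RE Q$ altogether. Let $G(\tau)$ be smooth with $0\le G\le1/2$, and define the contour by $\vartheta(0)=0$ and $G=2g/(1+g^2)^2$, taking the root $g<0.3$. Then $G/2\le g\le G$ and $|g'|\le|G'|$. With $f=J^{1/2}\Phi$ and $N=J^{-2}$, Eq.~\eqref{dual} becomes
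\[
4(Nf')'+\big(Q+N''+g'^2J^{-4}\big)f=0 .
\]
Here $\IM N=-G$ and $|\IM J^{-4}|\le4G$. We multiply by $\bar f$, integrate and take the imaginary part:
\begin{equation}\label{id2}
\int\Big[4G|f'|^2+\big(\IM Q-G''-4GG'^2\big)|f|^2\Big]\dd\tau\le0 .
\end{equation}
Suppose that $G>0$ with $G'/G$ bounded, and let $P$ be real, smooth and compactly supported. Expanding $\int G|2f'+(G'/G+P)f|^2\ge0$ and inserting it in Eq.~\eqref{id2} gives $\int\mathcal W|f|^2\le0$, where
\begin{equation}\label{id3}
\mathcal W=\IM Q+G(\ln G)''+G(2P'-P^2)-4GG'^2 .
\end{equation}
So there is no outgoing solution if $\mathcal W>0$ everywhere.

In the next four lemmas, $\eta_1$ and $\eta$ are sufficiently small positive numerical constants. The first lemma treats a wide classically forbidden region.

\begin{lemma}\label{L1}
There is no outgoing solution if $E_-\ge1/2$, $\cB\le\eta_1E_-$, $|\IM E|\le\eta_1E_-$ and $|\IM s_j|\le\eta_1$.
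\end{lemma}

\pf Let $X,\tilde X$ realize the minimum in Eq.~\eqref{defB}, and write $x=Xe^{\zeta-i\delta}$, $\tilde x=\tilde Xe^{-\zeta-i\delta}$. Take $\vartheta=(\delta+\pi/2)\tau$ for $|\tau|\le1$, and $\vartheta$ constant beyond.

For $|\tau|\le1$ we have $|Q-E|\lesssim\cB+\eta_1\sqrt\cB\lesssim\eta_1E_-$. For $\tau\ge1$ the same bound holds for $\tilde x^2+2s_2\tilde x$. There $x=i|x|$, so $\RE(x^2+2s_1x)=-|x|^2-2|x|\IM s_1\le\eta_1^2$. The range $\tau\le-1$ is symmetric. Thus $\RE(JQ)\le-(1-C\eta_1)E_-<0$, while $\RE(1/J)>0$. This contradicts Eq.~\eqref{id1}.\epf

The second lemma treats negative $\sigma_1$ and $\sigma_2$, for which $\RE Q$ may have two minima.

\begin{lemma}\label{L2}
Let $\tilde E=E+2A^2$. There is no outgoing solution if $\sigma_1,\sigma_2\le0$, $\delta\le\eta$, $|\IM s_j|\le\eta$, $\RE\tilde E\le0$ and $|\IM\tilde E|\le\eta(|A|+|\RE\tilde E|)$.
\end{lemma}

\pf With $x=Ae^\zeta$ and $\tilde x=Ae^{-\zeta}$,
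\[
Q=4A^2\sinh^2\zeta+2A(s_1e^\zeta+s_2e^{-\zeta})+\tilde E .
\]
Let the contour pass through $0$ at the angle $35^\circ$ and become horizontal at $|\vartheta|=5\pi/18$, that is, $50^\circ$. Then $|\arg(Je^{\pm\zeta})|\le85^\circ$, so the terms containing $\sigma_j$ contribute nonpositively to $\RE(JQ)$.

For $\tau>0$, $\tan\arg\sinh\zeta=\tan\vartheta/\tanh\tau\ge\max(\tan\vartheta,\vartheta/\tau)$. It follows that $100^\circ\le\arg(J\sinh^2\zeta)\le215^\circ$, and by symmetry this also holds for $\tau<0$. Hence $\RE(JA^2\sinh^2\zeta)\lesssim-|A|^2\sinh^2\tau$. The real part of Eq.~\eqref{id1} now gives
\[
\int\Big[|\Phi'|^2+\big(|A|^2\sinh^2\tau+|\RE\tilde E|\big)|\Phi|^2\Big]\lesssim\eta\int\big(|A|\cosh\tau+|\RE\tilde E|\big)|\Phi|^2 .
\]
Integration by parts shows that $\int|A|\cosh\tau\,|\Phi|^2\le\int(|\Phi'|^2+|A|^2\sinh^2\tau\,|\Phi|^2)$. For small $\eta$ we conclude that $\Phi=0$.\epf

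The third lemma is the main estimate. It covers a single barrier of any height and width.

\begin{lemma}\label{L3}
There is no outgoing solution if $\max(\sigma_1,\sigma_2)\ge0$, $\delta\le\eta$, $|\IM s_j|\le\eta$, $\delta\sqrt\cB\le\eta$ and $|\IM E|\le\eta\sqrt\cB$.
\end{lemma}

\pf The problem is symmetric under $(x,s_1)\leftrightarrow(\tilde x,s_2)$, so we assume $\sigma_2\ge0$. Let $X_1,X_2>0$ minimize $X_1^2+2\sigma_1X_1+X_2^2+2\sigma_2X_2$ subject to $X_1X_2=|A|^2$. Then
\[
B:=X_1^2+\sigma_1X_1=X_2^2+\sigma_2X_2\ge X_2^2 .
\]
Every pair $X,\tilde X$ in Eq.~\eqref{defB} has $X\ge X_1$ or $\tilde X\ge X_2$, so $B\le\cB$. Write $x=X_1e^\zeta$ and $\tilde x=X_2e^{-\zeta-2i\delta}$, and define
\begin{align*}
V(\zeta)&=X_1^2e^{2\zeta}+2\sigma_1X_1e^\zeta+X_2^2e^{-2\zeta}+2\sigma_2X_2e^{-\zeta},\\
D(\tau)&=X_1^2(e^\tau+e^{2\tau})+B(e^\tau+e^{-\tau})+X_2^2e^{-2\tau}.
\end{align*}
Since $|\sigma_1|X_1\le B+X_1^2$ and $\sigma_2X_2\le B$, we have $\cB\le2D(\tau)$ for all $\tau$. The hypotheses give
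\[
|\IM Q-\IM V|\lesssim\eta\big(X_1e^\tau+X_2e^{-\tau}+\sqrt\cB\big)+\delta\big(X_2^2e^{-2\tau}+Be^{-\tau}\big).
\]
Using $\delta B\le\eta\sqrt B$ for $|\tau|\le1$, we obtain
\begin{equation}\label{err}
|\IM Q-\IM V|\lesssim\eta(\sqrt D+D)\quad\text{for all }\tau,\qquad |\IM Q-\IM V|\lesssim\eta\sqrt D\quad\text{for }|\tau|\le1 .
\end{equation}
On the other hand,
\[
\IM V=2\sin\vartheta\,\big[X_1^2e^\tau(e^\tau\cos\vartheta-1)-X_2^2e^{-\tau}(e^{-\tau}\cos\vartheta-1)+2B\sinh\tau\big].
\]
Suppose that $\vartheta$ has the sign of $\tau$ and that $|\vartheta|$ is at most a small multiple of $\min(|\tau|,1)$. Then the three terms in the bracket have the sign of $\tau$, and
\begin{equation}\label{gain}
\IM V\gtrsim|\vartheta|\min(|\tau|,1)\,D(\tau).
\end{equation}

We now construct the contour. We fix a small $\nu$, then a large $K_0$, and finally $\eta$ small compared with $\nu/K_0^3$. There are two cases:
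\begin{itemize}
\item High barrier, $D(0)\ge K_0^2$. We put $K=K_0$.
\item Low barrier, $D(0)<K_0^2$. We put $K=K_0^3$.
\end{itemize}
The set $I=\{D\le K\}$ is a compact interval or is empty, since $D$ is convex. As $|D'|\le2D$, the endpoints of $I$ are at a distance at least $\frac12\ln K_0\ge3$ from $0$. The interval contains $0$ exactly in the low case. Let $Z$ consist of the endpoints of $I$, together with $0$ in the high case, and put
\[
G=\sum_{\tau_j\in Z}\frac{\nu}{1+(\tau-\tau_j)^2}.
\]
Then $|\vartheta|\lesssim\nu\min(|\tau|,1)$, so Eq.~\eqref{gain} applies. Also $|\vartheta(\pm\infty)|\gtrsim\nu\gg\delta$, so the contour ends in the sectors of decay. For a sum of positive functions, the Cauchy-Schwarz inequality gives $G(\ln G)''\ge\sum G_j(\ln G_j)''$. Thus
\begin{equation}\label{bump}
G(\ln G)''\ge\sum_{\tau_j\in Z}\frac{2\nu\,[(\tau-\tau_j)^2-1]}{[1+(\tau-\tau_j)^2]^3}\ge-6\nu .
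\end{equation}
We take $P=0$ except in region (iii) below, and check that $\mathcal W>0$.

(i) Let $\tau\in I$ be at a distance $l\ge2$ from the endpoints. Its distance from $Z$ is then $l$. Equation \eqref{bump} gives $G(\ln G)''\gtrsim\nu l^{-4}$, whereas $GG'^2\lesssim\nu^3l^{-8}$. Each term of $D$ grows at least at unit exponential rate towards one endpoint, so $D\le2Ke^{-l}$. The error \eqref{err} is therefore $\lesssim\eta Ke^{-l/2}$. Since $\IM V\ge0$, we have $\mathcal W>0$.

(ii) At all other points with $|\tau|\ge1$, we have $D\ge e^{-4}K_0$ and $|\vartheta|\gtrsim\nu$. Then $\IM V\gtrsim\nu D$. This dominates the remaining terms, which are bounded below by $-C\nu-C\eta D$.

(iii) There remains $|\tau|<1$ in the high case. Put $\Omega=\sqrt{D(0)}\ge K_0$. Here $G$ is comparable to $\nu$, and $\IM V\gtrsim\nu\Omega^2\tau^2$. Take $P=\epsilon_0\Omega\tau\chi(\tau)$, where $\chi$ is a fixed cutoff supported in $|\tau|<1$ and equal to $1$ on $|\tau|\le1/2$. Then $2P'-P^2=2\epsilon_0\Omega-\epsilon_0^2\Omega^2\tau^2$ for $|\tau|\le1/2$, and $2P'-P^2\ge-C\epsilon_0\Omega^2$ elsewhere. For a small numerical $\epsilon_0$, chosen before $K_0$, it follows that $\IM V+G(2P'-P^2)\gtrsim\nu\Omega$. This dominates the remaining terms, which are bounded below by $-C\nu-C\eta\Omega$.\epf

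The fourth lemma treats the neighborhood of the mass threshold, where $\delta$ need not be small.

\begin{lemma}\label{L4}
There is no outgoing solution if $w_1,w_2\ge1/2$, $0\le\gamma\le\eta$, $|\IM E|\le2|k|^2$ and $\epsilon:=|k|\sqrt{w_1w_2}\le\eta$.
\end{lemma}

\pf With $e^y=\sqrt{w_2/w_1}\,e^\zeta$,
\[
Q=E+\Big(1-\frac{i\gamma}{w_1}\Big)\epsilon e^{\zeta-i\delta}+\Big(1-\frac{i\gamma}{w_2}\Big)\epsilon e^{-\zeta-i\delta}+\frac{p^2\epsilon^2}{4w_1^2}e^{2\zeta-2i\delta}+\frac{q^2\epsilon^2}{4w_2^2}e^{-2\zeta-2i\delta},
\]
and $|\IM E|\le8\epsilon^2$. Put $L=\ln(1/\epsilon)$. Let $G$ be even and constant on $|\tau|\le L$, with $\vartheta(L)=\delta+\pi/8$. Cut it off with a fixed smooth profile on $L\le|\tau|\le L+1$. Then $G$ is comparable to $1/L$ on $|\tau|\le L$, and $|G''|+GG'^2\lesssim1/L$ on the cutoff intervals.

For $|\tau|\ge0.9L$ we have $\pi/16\le|\vartheta|-\delta\le\pi/4$, and hence $\IM Q\gtrsim\epsilon e^{|\tau|}$. In particular, $\IM Q\gtrsim1$ for $|\tau|\ge L-1$, which absorbs the cutoff terms. For $|\tau|\le0.9L$ we have $|\IM Q|\lesssim\epsilon^{1/10}$. Equation \eqref{id2} and the Poincar\'e inequality give
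\[
\frac1L\int_{-L}^L|f'|^2+\int_{L-1}^L|f|^2\lesssim\epsilon^{1/10}\int_{-L}^L|f|^2\lesssim\epsilon^{1/10}\Big(L^2\int_{-L}^L|f'|^2+L\int_{L-1}^L|f|^2\Big).
\]
Since $\epsilon^{1/10}L^3\to0$ as $\epsilon\to0$, we conclude that $f=0$.\epf

\subsection{Results}

\begin{theorem}\label{T1}
There is a number $c>0$ with the following property. For all $a,b\ge0$ with $a+b<1$, all $\mu\ge0$ and all $m_1,m_2\in\mathbb Z$, every QNM satisfies
\[
-\IM\omega>c\,\sqrt v\,\min(\kappa,v).
\]
\end{theorem}

\pf Proposition \ref{Pup} excludes $\gamma<0$. Suppose that $0\le\gamma\le c\sqrt v\min(\kappa,v)$, where $c$ is small compared with $\eta_1$ and $\eta$. By Lemma \ref{Ldual} there is an outgoing solution. Equations \eqref{vel} and \eqref{ImE} and $\kappa\le2p$ give
\begin{equation}\label{small}
|\IM s_j|\le2c,\qquad \gamma_k\le c\sqrt v,\qquad |\IM E|\le4\omega_R\gamma\le8c\,p\sqrt v\,\omega_R .
\end{equation}
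By Lemma \ref{Lang}(b), $|\IM E|\lesssim c\sqrt{\cB+E_-}$. If $E_-\ge1/2$ and $\cB\le\eta_1E_-$, Lemma \ref{L1} gives a contradiction. We may therefore assume that
\begin{equation}\label{alt}
E_-<1/2\quad\text{or}\quad E_-<\cB/\eta_1 .
\end{equation}
From here on the implied constants may depend on the number $\eta_1$. The second alternative of Lemma \ref{Lang}(b), combined with Eq.~\eqref{alt}, also implies $\cB\gtrsim p^2\omega_R^2$. So in either alternative
\begin{equation}\label{h1}
|\IM E|\lesssim c\sqrt\cB .
\end{equation}

Next we bound $\cB$ from above. Taking $T=1$ in Eq.~\eqref{defB} gives $\cB\lesssim|k|(|k|+\omega_R+\sqrt\Lambda)$, and $|k|\le\omega_R+c$. Equations \eqref{Eav} and \eqref{alt} give $\Lambda\le2\omega_R^2+1/2+\cB/\eta_1$. Since $\Lambda\ge1$, these inequalities imply $\sqrt\Lambda\lesssim\omega_R+c$. For small $c$ it follows that
\[
\omega_R\gtrsim1,\qquad \cB\lesssim|k|\omega_R .
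\]
Finally, $\delta\le\pi\gamma_k/2|k|$ and $v\omega_R\le|k|$, so
\begin{equation}\label{h2}
\delta^2\cB\lesssim\delta^2|k|\omega_R\lesssim\gamma_k^2\,\omega_R/|k|\le c^2 .
\end{equation}
Three cases remain.

\emph{Case 1: $\delta>\eta$.} By Eq.~\eqref{h2}, $|k|\omega_R$, $|k|$ and $\cB$ are all $\lesssim c^2/\eta^2$. Equation \eqref{alt} then forces $E_-<1/2$, and so
\[
(\ell_0+1)^2\le\Lambda\le\omega_R^2+|k|^2+E_-<\omega_R^2+3/4 .
\]
Hence $\omega_R>\ell_0+1/2$ and $1/2\le w_j\le2\omega_R$. Lemma \ref{L4} applies.

\emph{Case 2: $\delta\le\eta$ and $\sigma_1,\sigma_2<0$.} Lemma \ref{Lang}(a) gives $\RE\tilde E\le-1/2-(1-v^2)p^2\omega_R^2$. Thus $p\omega_R\le|\RE\tilde E|$ if $v\le1/2$, while $p\omega_R\le4|A|$ if $v\ge1/2$. Since $|\IM\tilde E|\le5\omega_R\gamma\le10c\,p\omega_R$, Lemma \ref{L2} applies.

\emph{Case 3: $\delta\le\eta$ and $\max(\sigma_1,\sigma_2)\ge0$.} By Eqs.~\eqref{small}, \eqref{h1} and \eqref{h2}, Lemma \ref{L3} applies.

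Each case contradicts the existence of an outgoing solution.\epf

Restoring $M$ gives Eq.~\eqref{main}. For $\mu=0$ the theorem reads
\begin{equation}
-\IM\omega>c\,\kappa=2\pi c\,T_H ,
\end{equation}
where $T_H$ is the Hawking temperature. For $\mu>0$ and $\omega_R>\mu$, we may replace $v$ by $(1-\mu^2/\omega_R^2)^{1/2}$. Therefore, on a given MPBH, QNMs with $\omega_R>\mu$ can become arbitrarily long-lived only if $\omega_R/\mu\to1$.

We now show that no larger function of $\kappa$ and $v$ can appear in Theorem \ref{T1}, apart from a constant factor.

\begin{theorem}\label{T2}
Let $\kappa,v_0\in(0,1]$, and take the MPBH with $b=0$ and $a=\sqrt{1-\kappa^2}$. Use the upper sign below if $v_0\ge\kappa$, and the lower sign otherwise. There is a sequence of scalar masses and QNMs with $v\to v_0$ and
\begin{equation}\label{eik}
-\IM\omega\longrightarrow\gamma_\pm=\frac{v_0^{3/2}\sqrt{1\mp a}}{\sqrt{1+v_0}\,(v_0+1\mp a)}<\sqrt{v_0}\,\min(\kappa,v_0).
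\end{equation}
\end{theorem}

\pf The inequality follows from $\gamma_+<\sqrt{v_0(1-a)}\le\kappa\sqrt{v_0}$ and $\gamma_-<v_0^{3/2}$. In the rest of the proof, constants may depend on $a$ and $v_0$.

Take $m_2=0$ and $m_1=m\to\pm\infty$. Define $\omega_0>0$, $k_0$ and $\mu$ by
\[
k_0=v_0\omega_0,\qquad m=\pm(\omega_0+k_0)-ak_0,\qquad \mu^2=\omega_0^2-k_0^2 .
\]
We look for $\omega=\omega_0+\varpi$ with $\varpi$ in a fixed bounded set. Then $k=k_0+\varpi/v_0+O(1/\omega_0)$.

We have $m^2-a^2k_0^2\gtrsim m^2$. The angular operator $H(k)=-\nabla^2-a^2k^2\cos^2\theta$ therefore obeys $H(k_0)-m^2\gtrsim m^2\cos^2\theta$, and its potential has a nondegenerate minimum at $\theta=\pi/2$. By the harmonic approximation \cite{Simon}, its lowest eigenvalue is $\lambda(k_0)=m^2+O(|m|)$. This eigenvalue is simple and is separated from the others by a distance $\gtrsim|m|$. The difference $H(k)-H(k_0)$ has form bound $O(1/|m|)$ relative to $H(k_0)-m^2$. Analytic perturbation theory \cite{Kato} thus gives a holomorphic eigenvalue $\lambda(k)=\lambda(k_0)+O(1)$. Along a subsequence, $(\lambda(k_0)-m^2)/\omega_0$ tends to a real number $\varrho$.

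Since $p=q=\kappa$ and $u_1=u_2=u=\omega-am$, the dual potential is even:
\[
Q=Q(0)+\kappa^2k^2\sinh^2y+4ku\sinh^2(y/2),\qquad Q(0)=(\omega+k)^2-(m+ak)^2+m^2-\lambda-1 .
\]
At $\varpi=0$, $u=(1\mp a)(\omega_0\mp ak_0)$ is positive and of order $\omega_0$. In the variable $\hat y=\sqrt{\omega_0}\,y$, the coefficients of Eq.~\eqref{dual} converge locally uniformly to those of
\begin{equation}\label{weber}
4\Phi_{\hat y\hat y}+\big(\Gamma\varpi-\varrho+\Omega_0^2\hat y^2\big)\Phi=0,\qquad \Gamma=\frac{2(1+v_0)(v_0+1\mp a)}{v_0},\quad \Omega_0^2=v_0(1+v_0)(1\mp a).
\end{equation}

Let $\Phi$ be the solution recessive at $x=\infty$. Consider the half contour that leaves $y=0$ at the angle $\pi/8$ and becomes horizontal at $\IM y=\pi/8$. On it, $\arg[J(Q-Q(0))]$ lies in $[\pi/8,5\pi/8]$ up to $o(1)$, and $|Q-Q(0)|\gtrsim\omega_0^2\tau^2$. Multiply the half-line version of Eq.~\eqref{id1} by $e^{-i\pi/16}$ and take the imaginary part. In the scaled variable this gives
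\[
\int\big(|\Phi_{\hat y}|^2+|\hat y|^2|\Phi|^2\big)|\dd\hat y|\lesssim\int|\Phi|^2|\dd\hat y|+|\Phi\Phi_{\hat y}|(0).
\]
Normalize $|\Phi(0)|^2+|\Phi_{\hat y}(0)|^2=1$. The differential equation bounds $\Phi$ on bounded intervals of $\hat y$, and the last inequality then bounds its full $L^2$ norm. Every limit of these solutions is therefore the solution of Eq.~\eqref{weber} that decays on the ray $\arg\hat y=\pi/8$. So the meromorphic functions $\varpi\mapsto\Phi_{\hat y}(0)/\Phi(0)$ converge, locally uniformly on the Riemann sphere, to the corresponding function for Eq.~\eqref{weber}.

The limit is a nonconstant ratio of Gamma functions. It vanishes at $\Gamma\varpi=\varrho-2i\Omega_0$, where the decaying solution is $e^{i\Omega_0\hat y^2/4}$. By Hurwitz's theorem, $\Phi_{\hat y}(0)=0$ at points $\varpi_m$ converging to this value. There $\Phi$ is even, and hence outgoing. Moreover $\gamma\to2\Omega_0/\Gamma=\gamma_\pm<\kappa$, $\delta\to0^+$ and $v\to v_0$. The converse part of Lemma \ref{Ldual} gives the QNMs.\epf

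For $a=0$ and $v_0=1$, Eq.~\eqref{eik} gives $1/(2\sqrt2)\approx0.354$, so the best constant in Theorem \ref{T1} is at most this number. The massless Schwarzschild values listed in \cite{HH} for the three lowest multipoles, $0.383$, $0.362$ and $0.358$, decrease towards it. Letting $v_0\to0$ in Theorem \ref{T2} also proves that arbitrarily long-lived massive QNMs exist on singly rotating MPBHs.

\section{Summary}

We have proved that the scalar QNMs of $5D$ MPBHs with two arbitrary rotation parameters obey $-\IM\omega>c\sqrt v\min(\kappa,v/\sqrt M)$. One constant $c$ serves for all subextremal black holes, all scalar masses and all mode numbers. The decay observed numerically for fundamental modes in \cite{HH} thus holds for the whole quasinormal spectrum, with a quantitative rate.

The bound shows that there are only two ways for a QNM to become long-lived: the temperature must be small, or the outgoing wave must be slow. Modes of singly rotating MPBHs attain the bound, up to a constant factor, for every $\kappa$ and $v$.

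We have not computed $c$, and the value that our estimates would give is far below the upper limit $1/(2\sqrt2)$. The bound concerns outgoing modes. It does not apply to decaying quasibound states, which lie on the other branch of $k$, or to late-time tails.

\end{document}
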